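\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cW}{\mathcal W}
\newcommand{\ind}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\rej}{rej}

\begin{document}

\title[Confidence sets for the time of change]{Efficient confidence sets for the time of change in panel data with stationary errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a confidence set for the common time of a change in the means of panel data. Its coverage is bounded in finite samples under the sole assumption that the errors are stationary, for any number of panels and any dependence across panels and over time. The only loss of coverage is the probability that a rough preliminary estimator misses the change by a small fraction of the sample, and we prove that such rough information is indispensable. This robustness has no asymptotic cost. In fixed dimension, for every ergodic error process whose sample means converge at some polynomial rate, the set is asymptotically as small as the best one available when the means and the law of the errors are known. It is also efficient for small changes in Gaussian panels of growing dimension. A variant covers arbitrary changes in distribution.
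\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with confidence sets for the time at which the means of $N$ series, each observed over $T$ periods, change together. Currency crises and policy reforms produce breaks of this kind. An estimated date helps to attribute a break to its cause only if one can say how far from the truth it may be.

The usual approach is to find the limit distribution of an estimator and then to estimate its parameters; see Hinkley (1970), Bai (1997) and Cs\"org\H{o} and Horv\'ath (1997), and for panels Bai (2010) and Kim (2011). Horv\'ath, Hu\v{s}kov\'a, Rice and Wang (2015) carried out this program for panels with a common factor under conditions on long run moments. They found that the limit depends on the relative orders of the changes and the loadings, which a finite sample does not reveal. For changes of moderate total size it also depends on the unknown dynamics of the errors, and they recommend a Wiener approximation in its place.

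Much has been added since. Bhattacharjee et al.\ (2019) give intervals that adapt to the regime when the errors are linear processes, and Wang and Shao (2023) treat smaller changes when the observations are independent. For a single series, bootstrap intervals are studied by Hu\v{s}kov\'a and Kirch (2008) and Cho and Kirch (2022). Sets based on tests or posterior densities are studied by Siegmund (1988), Elliott and M\"uller (2007), Eo and Morley (2015) and Casini and Perron (2022). Outside parametric models, the guarantees in this literature are asymptotic.

Two lines of work are closest to ours. Dandapanthula and Ramdas (2025) and Hore and Ramdas (2026a,b) obtain distribution free sets with finite sample coverage. They require exchangeability on each side of the change, which excludes the usual time series models. For the related prediction problem, Barber and Pananjady (2025) bound the loss of coverage under dependence by mixing type coefficients. In the second line, Ritov (1990) shows that a small change can be located efficiently without knowing the distributions, again for independent observations.

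We ask whether finite sample coverage and full efficiency can be had together when the dependence is unknown and unrestricted. They can, once the change has been located roughly. We give a test of each candidate date whose level is at most $\alpha$ for every stationary error process. Inverting it near a rough estimator yields a set whose diameter adapts to all regimes under bounds on second moments. With a test statistic learned from the data, the set attains the smallest asymptotic size possible for a statistician who knows everything except the date. We know of no earlier finite sample guarantee of this kind under unrestricted serial dependence, nor of a set that is efficient over such a class of error processes.

The guarantee comes from placing the calibration period at random, so that the change occupies a uniformly distributed position in it. This device goes back to the serial test of Besag and Clifford (1989); Harris (2020) gives a related test of independence that needs only stationarity. Comparing a date with placebo dates is the idea of Andrews (2003) and Chernozhukov et al.\ (2021).

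Section \ref{sec-main} gives the construction and the main results, and Section \ref{sec-exa} checks the assumptions in examples. The efficient statistic is defined in Section \ref{sec-score}. Section \ref{sec-gen} treats changes in distribution. The theorems are proved in the appendices.

\section{Assumptions and main results}\label{sec-main}

We collect the panels in a vector $X_t\in\mathbb R^N$ and consider
\begin{equation}\label{model}
X_t=\mu+\delta\ind\{t>t_0\}+\eps_t,\qquad 1\le t\le T,
\end{equation}
with $\Delta=\|\delta\|^2>0$. The level $\alpha\in(0,1)$ is fixed. Intervals of dates consist of integers, $|I|$ is the number of elements of a set $I$, and $\bar X(I)$ is the average of $X_u$ over $u\in I$.

\begin{assumption}\label{a-stat}
The sequence $\{\eps_t,-\infty<t<\infty\}$ is strictly stationary.
\end{assumption}

The procedure uses a block length $L$ and a window length $w$.

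\begin{assumption}\label{a-trim}
$w$ is a power of two, $8\le w\le L/8$, and $4L\le t_0\le T-4L$.
\end{assumption}

Fix $m\ge0$. Draw $a_0,J_1,\dots,J_m$ uniformly from $\{1,\dots,L\}$ and $U_t$, $t\in\mathbb Z$, uniformly from $[0,1]$, independently of each other and of the data. Cut the time axis into the \emph{blocks} $(a,a+L]$, $a\in a_0+L\mathbb Z$. The following is done for each block $B=(a,a+L]$ that meets $[4L,T-4L]$. Write $B_k=B+kL$.

The intervals $(a+jw,a+(j+1)w]$, $j\in\mathbb Z$, are called \emph{cells}. Let $D^-(s)$ and $D^+(s)$ be the cell containing $s$, translated by $-2w$ and by $2w$. The \emph{residuals} from fitting a change at $s$ are
\[
X^s_u=\begin{cases}X_u-\bar X(D^-(s)),& s-w<u\le s,\\ X_u-\bar X(D^+(s)),& s<u\le s+w.\end{cases}
\]
The \emph{placebo dates} are $s_i=a+J_i$. The \emph{training sample} consists of the observations in the six blocks $B_k$, $1\le|k|\le3$, the variables $J_i$, and the differences $X_{s_i+u}-X_{s_i}$, $|u|\le4w$.

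A \emph{score} $Z_s$, $s\in B$, is any fixed measurable real function of $s-a$, the residuals at $s$, the training sample and the $U$'s, with all dates counted from $a$. Large scores speak against a change at $s$. For $t\in B$ put $p(t)=1$ if $|t-s_i|\le4w$ for some $i$, and otherwise
\begin{equation}\label{pval}
p(t)=\frac1L\bigl|\{s\in B:\ |s-t|<3w\ \text{ or }\ (Z_s,U_s)\ge(Z_t,U_t)\}\bigr|,
\end{equation}
where pairs are ordered lexicographically. Given any preliminary estimator $\hat t$, let
\[
\cC=\{t\in[4L,T-4L]:\ |t-\hat t|\le w/8,\ p(t)>\alpha\},\qquad \beta=P\{|\hat t-t_0|>w/8\}.
\]

\begin{theorem}\label{th-cov}
If Assumptions \ref{a-stat} and \ref{a-trim} hold, then for every score
\[
1-\alpha-\beta\ \le\ P\{t_0\in\cC\}\ \le\ 1-\alpha+(6+9m)w/L .
\]
\end{theorem}

The errors need not be ergodic or have moments, and $N$ is arbitrary. The estimator $\hat t$ may use the whole sample. If the change is known to lie within $w/8$ of a given date, we can take $\beta=0$.

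\begin{remark}
The scores used below do not change when a constant vector is added to all observations. For such scores the proof of Theorem \ref{th-cov} uses only the stationarity of $\eps_t-\eps_{t-1}$, so the theorem also allows integrated factors and linear trends.
\end{remark}

Further conditions are needed only to make $\cC$ and $\beta$ small.

\begin{assumption}\label{a-mom}
There are $v>0$ and $0<\nu\le1$ such that
\[
E\min\Bigl\{1,\frac{\ip{\delta}{\bar\eps(I)}^2}{\Delta^2}\Bigr\}+E\min\Bigl\{1,\frac{\ip{\bar\eps(I')}{\bar\eps(I)}^2}{\Delta^2}\Bigr\}\le\Bigl(\frac v{|I|}\Bigr)^{\nu}
\]
for all intervals $I,I'$ with $|I|\le|I'|=L$ that are separated by at least $L$ dates.
\end{assumption}

One should think of $v$ as the number of periods over which the change becomes visible. Weak dependence corresponds to $\nu=1$. For the block $B$ put
\[
\hat\delta=\bar X(B_3)-\bar X(B_{-3}),\quad \check\delta=\bar X(B_1)-\bar X(B_{-1}),\quad \hat b=\frac{\hat\delta}{\ip{\hat\delta}{\check\delta}},\quad Y_u=\ip{\hat b}{X_u},
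\]
with $\hat b=0$ if the denominator vanishes. An interval $I=(a+jd,a+(j+1)d]$ is \emph{dyadic} if $d\in\{1,2,4,\dots,w/4\}$. It is a \emph{left neighbor} of $s$ if $I\subset(s-4d,s]$, and a \emph{right neighbor} if $I\subset(s,s+4d]$. Writing $Y^s_u=\ip{\hat b}{X^s_u}$, we define
\[
G_s=\max\{|I|:\ I\text{ is a neighbor of }s,\ |\bar Y^s(I)|>1/3\},\qquad\max\emptyset=0 .
\]
For a preliminary estimator, let $\tilde\delta=\bar X((T-L,T])-\bar X((0,L])$, let $\tilde\mu$ be the average of $\bar X((2L,3L])$ and $\bar X((T-3L,T-2L])$, and put
\begin{equation}\label{pilot}
\hat t=\min\{t:\ \ip{\tilde\delta}{\bar X((t,t+w/8])-\tilde\mu}>0\}.
\end{equation}
Here $t$ runs through $2L,2L+w/8,\dots$ subject to $t+w/8\le T-2L$, and $\min\emptyset=T$.

\begin{theorem}\label{th-rate}
If Assumptions \ref{a-stat}--\ref{a-mom} hold, $24w\le\alpha L$, $m=0$ and $Z_s=G_s$, then for all $x>0$
\begin{equation}\label{diam}
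P\{\diam\cC>x\}\le\beta+c\Bigl\{\frac1\alpha\Bigl(\frac vx\Bigr)^\nu+\Bigl(\frac vw\Bigr)^\nu+\frac wL\Bigr\}.
\end{equation}
The estimator \eqref{pilot} satisfies
\begin{equation}\label{beta}
\beta\le c\,(T/w)(v/w)^\nu .
\end{equation}
The constant $c$ depends only on $\nu$.
\end{theorem}

Suppose that $L$ is proportional to $T$ and $v=o(T)$. We may then let $w/T\to0$ so slowly that the bound in \eqref{beta} tends to zero. The coverage tends to $1-\alpha$ and $\diam\cC=O_P(v)$, uniformly over all models that satisfy Assumption \ref{a-mom} with these $v$ and $\nu$. No limit distribution has to exist.

The next result shows that stationarity cannot replace the rough localization. A subscript on $P$ or $E$ indicates the time of change.

\begin{theorem}\label{th-imp}
Let $\cW\subset\{1,\dots,T-1\}$. Suppose that a possibly randomized set $\cC'$ satisfies $P_t\{t\in\cC'\}\ge1-\alpha$ for all $t\in\cW$, all $\mu$, all $\delta\ne0$, and all stationary ergodic errors with mean zero and finite variance. Then for independent standard normal errors and all $\mu$ and $\delta$,
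\[
\frac1{|\cW|}\sum_{t\in\cW}E_t|\cC'|\ge|\cW|-2\alpha T .
\]
\end{theorem}

Thus if $4\alpha T$ or more dates are possible a priori, a valid set has on average at least half as many elements, however large the change. Theorem \ref{th-rate} allows windows of this same order $\alpha T$.

We now turn to the exact asymptotic size. All quantities may depend on $T$, and $T\to\infty$. Let $H$ be a nonrandom matrix with $N$ columns and a fixed number $q\ge0$ of rows. It lists linear combinations that we wish to use in addition to $Y_u$. For fixed $N$ it may be the identity. Let $\hat H$ be $H$ with $\hat b^\top$ added as the first row. In the next assumption $\hat H$ belongs to the block containing $t_0$.

\begin{assumption}\label{a-lim}
There are integers $r\ge1$ with $v=O(r)$ and $r=o(T/(\log T)^{6/\nu})$, where $\nu$ is fixed, such that:

(i) $(1,H\delta)\to g$, and $E\min\{1,\|H\bar\eps(I)\|^2\}=O((r/|I|)^\nu)$ uniformly in intervals with $|I|\le L$;

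(ii) the finite dimensional distributions of
\[
M_T(y)=\frac1r\int_0^{ry}\hat H\eps_{t_0+\lceil z\rceil}\,dz,\qquad y\in\mathbb R,
\]
converge to those of a process $M$, where either

(a) $r=1$ and $M(y)=\int_0^y\zeta_{\lceil z\rceil}dz$ for a stationary ergodic sequence $\zeta_t$ with mean zero, or

(b) $r\to\infty$ and $M$ is a two-sided Brownian motion with nonsingular covariance matrix $\Omega$.
\end{assumption}

Let $\lambda$ be counting measure on $\mathbb Z$ in case (a) and Lebesgue measure in case (b). Let $Q_\tau$ be the law of $M+g\psi_\tau$, where
\[
\psi_\tau(y)=\int_0^y(\ind\{z>\tau\}-\ind\{z>0\})\,dz .
\]
This is the limit law of the summed residuals when the change is fitted at $0$ but occurs at $\tau$. Let $\Lambda_\tau$ be the density, with respect to $Q_0$, of the absolutely continuous part of $Q_\tau$. We define
\[
R=\int\Lambda_\tau\,\lambda(d\tau),\qquad \ell(\alpha)=\int_0^{1-\alpha}F^{-1}(u)\,du,
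\]
where $F$ is the distribution function of $R$ under $Q_0$. The number $\ell(\alpha)$ is the expected size of the set obtained by thresholding the posterior density of the date under a flat prior; compare Pratt (1961) and Siegmund (1988).

\begin{theorem}\label{th-up}
Let $L\asymp T$, $w\asymp T/(\log T)^3$ and $m=\lceil(\log T)^2\rceil$. Construct $\cC$ with the estimator \eqref{pilot} and the score of Section \ref{sec-score}. If Assumptions \ref{a-stat}--\ref{a-lim} hold, then $P\{t_0\in\cC\}\to1-\alpha$ and
\begin{equation}\label{upper}
\sup_{x>0}\ \limsup_{T\to\infty}E\min\{|\cC|/r,\,x\}\le\ell(\alpha)<\infty .
\end{equation}
In case (b),
\begin{equation}\label{bessel}
\ell(\alpha)=\frac{4e^{-z_\alpha}\mathrm K_0(z_\alpha)}{g^\top\Omega^{-1}g},\qquad\text{where }\ z_\alpha e^{-z_\alpha}\mathrm K_1(z_\alpha)=1-\alpha
\end{equation}
and $\mathrm K_0,\mathrm K_1$ are the modified Bessel functions of the second kind.
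\end{theorem}

The procedure does not use $v$, $\nu$, $r$, $g$ or the law of $M$, and it is the same in cases (a) and (b). Our last result shows that \eqref{upper} cannot be improved.

\begin{theorem}\label{th-low}
Let Assumptions \ref{a-stat} and \ref{a-trim} hold with $L\asymp T$, and suppose one of the following.

(a) $N$, $\delta$ and the law of the errors are fixed. The errors are ergodic with mean zero, and $E\min\{1,\|\bar\eps((0,n])\|^2\}=O(n^{-\nu})$ for some $0<\nu\le1$. We take $r=1$ and the identity for $H$.

(b) The errors are independent standard normal vectors, $\Delta\to0$, and $N+(\log T)^6=o(T\Delta)$. We take $r=\lceil1/\Delta\rceil$ and $q=0$.

Then Assumptions \ref{a-mom} and \ref{a-lim} hold. Moreover, let $\cW$ be intervals with $|\cW|/r\to\infty$. Let $\cC'$ be possibly randomized sets, which may depend on $\cW$, $\mu$, $\delta$ and the law of the errors, such that $\liminf_T\min_{t\in\cW}P_t\{t\in\cC'\}\ge1-\alpha$. Then
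\begin{equation}\label{lower}
\sup_{x>0}\ \liminf_{T\to\infty}\frac1{|\cW|}\sum_{t\in\cW}E_t\min\{|\cC'|/r,\,x\}\ge\ell(\alpha).
\end{equation}
\end{theorem}

The competitors in \eqref{lower} need to be valid only asymptotically, and only for one known model. The set $\cC$ matches the best of them in each of these models, while it obeys Theorem \ref{th-cov} for all stationary errors.

\begin{remark}
For other panels, $\ell(\alpha)$ is the optimum only in the limit experiment formed by the partial sums of $\hat HX_t$. We do not claim that these partial sums always carry all the information. The tuning sequences were chosen to keep the proofs short, and we have not studied their practical choice.
\end{remark}

\section{Examples}\label{sec-exa}

Throughout this section $L\asymp T$.

\begin{example}\label{ex-fac}
Horv\'ath et al.\ (2015) take $\eps_{i,t}=\gamma_i\eta_t+e_{i,t}$. Let $\{\eta_t\}$ and $\{e_{i,t}\}$, $1\le i\le N$, be independent stationary sequences with mean zero. Assume that their sums over $n$ periods have fourth moments at most $cn^2$, and that $N^{-1}\sum_i|Ee_{i,0}e_{i,t}|\le ct^{-2}$. Put $\Gamma=\sum_i\gamma_i^2$ and $\Sigma=\sum_i\gamma_i\delta_i$. Expanding the inner products and using independence, we get
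\[
E\ip{\delta}{\bar\eps(I)}^2\le c\,\frac{\Delta+\Sigma^2}{|I|},\qquad
E\ip{\bar\eps(I')}{\bar\eps(I)}^2\le c\,\frac{N+\Gamma^2}{L|I|}+c\,\frac{N^2}{L^4}.
\]
The last term bounds the squared mean of $\sum_i\bar e_i(I')\bar e_i(I)$. So Assumption \ref{a-mom} holds with $\nu=1$ and
\begin{equation}\label{vfac}
v=c\,\frac{\Delta+\Sigma^2}{\Delta^2}+c\,\frac{N+\Gamma^2+N^2/T^2}{T\Delta^2}.
\end{equation}
Since $\Sigma^2\le\Delta\Gamma$, we have $v=o(T)$ under their condition $N+\Gamma^2=o(T\Delta)$. If $N=O(T^2)$, then $N^{1/2}+\Gamma=o(T\Delta)$ is enough.

Suppose now that their condition holds, that $\Delta=O(1)$, that $\eta_t$ has long run variance one, and that the long run variances $\sigma_i^2$ of the $e_{i,t}$ are bounded away from zero. Let $\Xi=\sum_i\sigma_i^2\delta_i^2+\Sigma^2$ and $q=0$. Take $r=\lceil\Xi/\Delta^2\rceil$ if this diverges, and $r=1$ if it is bounded. The second term of \eqref{vfac} is $o(r)$, so $\hat b$ may be replaced by $\delta/\Delta$ in $M_T$. Assumption \ref{a-lim}(ii) then concerns the partial sums of $\ip{\delta}{\eps_t}$, whose convergence underlies their Theorems 2.2--2.4.

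When the limit is a standard Wiener process and $r=o(T/(\log T)^6)$, formula \eqref{bessel} with $\alpha=0.05$ gives $z_\alpha\approx0.0472$ and a size of about $12.1\,\Xi/\Delta^2$. For a change in the middle of the sample, the 95\% interval based on their limit law has length about $22.1\,\Xi/\Delta^2$.
\end{example}

\begin{example}
Let $\eps_t=h_tz_t$, where the $z_t$ are independent and identically distributed with mean zero and covariance matrix $S$. Let $h_t$ be any stationary scalar sequence, independent of the $z_t$, with $Eh_0^4\le1$. Assumption \ref{a-mom} holds with $\nu=1$ and $v=(\delta^\top S\delta+\operatorname{tr}(S^2)/L)/\Delta^2$. The volatility may have regimes as long as the sample, in which case its unconditional variance cannot be estimated. Theorems \ref{th-cov} and \ref{th-rate} still apply.
\end{example}

\begin{example}
The rate condition of Theorem \ref{th-low}(a) holds if the autocovariances are $O(t^{-d})$ for some $d>0$, so long memory is allowed. By the von Bahr--Esseen inequality it also holds for stationary martingale differences with a finite moment of some order greater than one. This includes many GARCH processes with infinite variance. No density is required.
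\end{example}

\section{Estimation of the optimal score}\label{sec-score}

We try many acceptance rules at the placebo dates. The level of a rule is estimated from the data as they are, and its size is estimated after planting an artificial change. Choosing the smallest of several calibrated sets is familiar in conformal prediction; see Yang and Kuchibhotla (2025).

Consider functions of a continuous path $\Phi:\mathbb R\to\mathbb R^{q+1}$ of the following form: a polynomial with rational coefficients in the coordinates of $\Phi$ at finitely many rational points, truncated to $[0,1]$. Let $f_1,f_2,\dots$ enumerate them. Put $V_u=\hat HX_u$. Let $V^s_u=\hat HX^s_u$ for $s-w<u\le s+w$ and $V^s_u=0$ otherwise, and define
\[
\Phi_{s,k}(y)=\frac1k\int_0^{ky}V^s_{s+\lceil z\rceil}\,dz .
\]
A \emph{rule} is a triple $\pi=(j,k,K)\in\{1,\dots,T\}^3$. It \emph{accepts} $s$ if
\[
G_s\le K\quad\text{and}\quad U_s\le f_j(\Phi_{s,k}),
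\]
and rejects $s$ otherwise. Since $Y_u$ is the first coordinate of $V_u$, a rule can be applied to any sequence in place of $V$.

Let $\rho=(\log T)^{-1/4}$ and $\hat g=\hat H\check\delta$. To \emph{plant} $g'$ at $s$ is to replace $V_u$ by $V_u+g'\ind\{u>s\}$. Define
\[
n_\pi(s)=\max_{\|g'-\hat g\|\le\rho}\bigl|\{t:\ |t-s|\le w/4,\ \pi\text{ accepts }t\text{ when }g'\text{ is planted at }s\}\bigr| .
\]
The count is upper semicontinuous in $(V,g')$, so $n_\pi(s)$ is measurable. The maximum prevents a rule from exploiting the difference between the planted change and the real one.

A rule is \emph{admissible} if it rejects at most $(\alpha-2\rho)m$ of $s_1,\dots,s_m$. Let $\hat\pi$ be the first admissible rule that minimizes $\sum_{i=1}^mn_\pi(s_i)$. It depends only on the training sample and the $U$'s. The score of Theorem \ref{th-up} is
\[
Z_s=\ind\{\hat\pi\text{ rejects }s\},
\]
with $Z_s=0$ if no rule is admissible.

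\section{Changes in distribution}\label{sec-gen}

In model \eqref{model} the law of the errors is the same on both sides of $t_0$. To allow changes in variances, loadings or dynamics, suppose instead that
\begin{equation}\label{model2}
X_t=X^{(0)}_t\ \ (t\le t_0),\qquad X_t=X^{(1)}_t\ \ (t>t_0),
\end{equation}
where the sequence of pairs $(X_t^{(0)},X_t^{(1)})$ is stationary, with values in any measurable space. Each side must now be calibrated separately.

For each block let $Y_u=\hat y(X_u)$, where the real function $\hat y$ is estimated in any way from the blocks $B_k$, $1\le|k|\le3$, with dates counted from $a$. It might be a classifier intended to be negative before the change and positive after it. Let $G_s^-$ be the largest length of a left neighbor $I$ of $s$ with $\bar Y(I)>0$. Let $G_s^+$ be the largest length of a right neighbor with $\bar Y(I)\le0$. Each is zero if there is no such neighbor. Starting from $\theta^-_{a+1}=0$, put
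\[
\theta^-_{s+1}=\max\Bigl\{0,\ \theta^-_s+\frac1w\Bigl(\ind\{G^-_s>2^{\theta_s^-}\}-\frac\alpha4\Bigr)\Bigr\}.
\]
Define $\theta^+_s$ from $G^+_s$ by the same recursion, run backwards from $\theta^+_{a+L}=0$. This is a form of the online calibration of Gibbs and Cand\`es (2021) and Angelopoulos et al.\ (2023). Let
\[
\cC^*=\{t\in[4L,T-4L]:\ |t-\hat t|\le w/8,\ G_t^-\le2^{\theta_t^-},\ G_t^+\le2^{\theta^+_t}\}.
\]

\begin{theorem}\label{th-gen}
If \eqref{model2} and Assumption \ref{a-trim} hold and $4w\log_2w\le\alpha L$, then $P\{t_0\in\cC^*\}\ge1-\alpha-\beta$, and for all $x\ge1$
\[
P\{\diam\cC^*>10x\}\le\beta+\frac wL+\frac4\alpha\bigl(P\{G^-_{t_0}>x\}+P\{G^+_{t_0}>x\}\bigr).
\]
\end{theorem}

If, for each $d$, some neighbor of $t_0$ of length $d$ has an average of the wrong sign with probability at most $(v/d)^\nu$, then the last term is at most $c\alpha^{-1}(v/x)^\nu$, as in \eqref{diam}.

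\section{Conclusion}

Inference on the time of a change divides into two problems. Locating the change to within a small fraction of the sample requires assumptions beyond stationarity. Passing from there to a confidence set with guaranteed coverage does not. The set can moreover be made asymptotically smallest without knowledge of the regime or of the law of the errors. Whether the exact efficiency bound can also be attained for general changes in distribution is not settled here.

\bigskip
\noindent{\bf REFERENCES}

\smallskip
{\small\setlength{\parindent}{0pt}

Andrews, D.W.K. (2003) End-of-sample instability tests. {\it Econometrica} 71, 1661--1694.

Angelopoulos, A.N., E.J. Cand\`es \& R.J. Tibshirani (2023) Conformal PID control for time series prediction. {\it Advances in Neural Information Processing Systems} 36.

Bai, J. (1997) Estimation of a change point in multiple regression models. {\it Review of Economics and Statistics} 79, 551--563.

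Bai, J. (2010) Common breaks in means and variances for panel data. {\it Journal of Econometrics} 157, 78--92.

Barber, R.F. \& A. Pananjady (2025) Predictive inference for time series: why is split conformal effective despite temporal dependence? arXiv:2510.02471.

Besag, J. \& P. Clifford (1989) Generalized Monte Carlo significance tests. {\it Biometrika} 76, 633--642.

Bhattacharjee, M., M. Banerjee \& G. Michailidis (2019) Change point estimation in panel data with temporal and cross-sectional dependence. arXiv:1904.11101.

Casini, A. \& P. Perron (2022) Generalized Laplace inference in multiple change-points models. {\it Econometric Theory} 38, 35--65.

Chernozhukov, V., K. W\"uthrich \& Y. Zhu (2021) An exact and robust conformal inference method for counterfactual and synthetic controls. {\it Journal of the American Statistical Association} 116, 1849--1864.

Cho, H. \& C. Kirch (2022) Bootstrap confidence intervals for multiple change points based on moving sum procedures. {\it Computational Statistics \& Data Analysis} 175, 107552.

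Cs\"org\H{o}, M. \& L. Horv\'ath (1997) {\it Limit Theorems in Change-Point Analysis.} Wiley.

Dandapanthula, S. \& A. Ramdas (2025) Offline changepoint localization using a matrix of conformal p-values. arXiv:2505.00292.

Dufresne, D. (1990) The distribution of a perpetuity, with applications to risk theory and pension funding. {\it Scandinavian Actuarial Journal}, 39--79.

Elliott, G. \& U.K. M\"uller (2007) Confidence sets for the date of a single break in linear time series regressions. {\it Journal of Econometrics} 141, 1196--1218.

Eo, Y. \& J. Morley (2015) Likelihood-ratio-based confidence sets for the timing of structural breaks. {\it Quantitative Economics} 6, 463--497.

Gibbs, I. \& E.J. Cand\`es (2021) Adaptive conformal inference under distribution shift. {\it Advances in Neural Information Processing Systems} 34.

Harris, K.D. (2020) A shift test for independence in generic time series. arXiv:2012.06862.

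Hinkley, D.V. (1970) Inference about the change-point in a sequence of random variables. {\it Biometrika} 57, 1--17.

Hore, R. \& A. Ramdas (2026a) Conformal changepoint localization. arXiv:2602.06267.

Hore, R. \& A. Ramdas (2026b) Changepoint localization via nested exchangeability tests: from point estimates to confidence intervals. arXiv:2611.07399.

Horv\'ath, L., M. Hu\v{s}kov\'a, G. Rice \& J. Wang (2015) Estimation of the time of change in panel data. arXiv:1503.04455.

Hu\v{s}kov\'a, M. \& C. Kirch (2008) Bootstrapping confidence intervals for the change-point of time series. {\it Journal of Time Series Analysis} 29, 947--972.

Kim, D. (2011) Estimating a common deterministic time trend break in large panels with cross sectional dependence. {\it Journal of Econometrics} 164, 310--330.

Pratt, J.W. (1961) Length of confidence intervals. {\it Journal of the American Statistical Association} 56, 549--567.

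Ritov, Y. (1990) Asymptotic efficient estimation of the change point with unknown distributions. {\it Annals of Statistics} 18, 1829--1839.

Siegmund, D. (1988) Confidence sets in change-point problems. {\it International Statistical Review} 56, 31--48.

Wang, R. \& X. Shao (2023) Dating the break in high-dimensional data. {\it Bernoulli} 29, 2879--2901.

Yang, Y. \& A.K. Kuchibhotla (2025) Selection and aggregation of conformal prediction sets. {\it Journal of the American Statistical Association} 120, 435--447.
\par}

\appendix

\section{Proofs of Theorems \ref{th-cov}--\ref{th-imp}}

From now on $B=(a,a+L]$ is the block containing $t_0$. We put $s_0=t_0$ and $J_0=t_0-a$. Let $\cG$ be the $\sigma$-field generated by the sequence $(\eps_{a+u},U_{a+u})$, $u\in\mathbb Z$. The letter $c$ stands for constants that may differ between occurrences.

\begin{lemma}\label{l-unif}
The variables $J_0,\dots,J_m$ are independent, uniform on $\{1,\dots,L\}$, and independent of $\cG$. The sequence $(\eps_{a+u},U_{a+u})_u$ has the law of $(\eps_u,U_u)_u$.
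\end{lemma}

\begin{proof}
The map from $a_0$ to $J_0$ is a bijection of $\{1,\dots,L\}$. Given $J_0,\dots,J_m$, the integer $a$ is fixed, so by stationarity the shifted sequence has the law of the original one. This law does not depend on the conditioning values.
\end{proof}

The \emph{clean} version of a quantity, marked by $\circ$, is computed with $\eps_u$ in place of $X_u$ in all residuals and placebo differences. The six blocks of the training sample are left as they are. They contain $\mu+\eps_u$ to the left of $B$ and $\mu+\delta+\eps_u$ to the right, whatever $J_0$ is, so they are $\cG$-measurable. Hence the clean scores, indexed by $s-a$, are determined by $\cG$ and $J_1,\dots,J_m$.

The residuals at $s$ involve only dates $u$ with $|u-s|<3w$, and they never compare observations on opposite sides of $s$. Therefore
\begin{equation}\label{clean}
\text{the residuals at $s$ equal the clean ones if $s=t_0$ or $|s-t_0|\ge3w$.}
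\end{equation}
Likewise, the placebo differences equal the clean ones if $|s_i-t_0|>4w$ for all $i\ge1$.

\begin{proof}[Proof of Theorem \ref{th-cov}]
Let $p^\circ$ be the proportion of $s\in B$ with $(Z_s^\circ,U_s)\ge(Z^\circ_{t_0},U_{t_0})$. The $L$ pairs are almost surely distinct, so by Lemma \ref{l-unif} the variable $Lp^\circ$ is uniform on $\{1,\dots,L\}$.

If no placebo date is within $4w$ of $t_0$, then \eqref{pval} and \eqref{clean} give
\[
p^\circ\le p(t_0)\le p^\circ+(6w-2)/L .
\]
Otherwise $p(t_0)=1$, and this case has probability at most $9mw/L$. Hence
\[
\alpha-(6+9m)w/L\le P\{p(t_0)\le\alpha\}\le\alpha,
\]
and the theorem follows from the definition of $\cC$.
\end{proof}

\begin{lemma}\label{l-diam}
Let $0<t'-t\le w/2$. Some dyadic interval $I$ with $4|I|\ge t'-t$ is both a right neighbor of $t$ and a left neighbor of $t'$. Consequently, if $G$ is computed from any real sequence $Y$ with
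\begin{equation}\label{gap}
\bar Y(D^+(t))-\bar Y(D^-(t'))>2/3,
\end{equation}
then $t'-t\le4\max(G_t,G_{t'})$.
\end{lemma}

\begin{proof}
Choose $d\in\{1,2,4,\dots\}$ with $2d-1\le t'-t<4d-1$. Then $d\le w/4$, and $(t,t']$ contains a dyadic interval $I$ of length $d$. It has the stated properties. The left side of \eqref{gap} equals $\bar Y^{t'}(I)-\bar Y^t(I)$, so one of these two averages exceeds $1/3$ in absolute value.
\end{proof}

Put $e_u=\ip{\hat\delta}{\eps_u}/\Delta$, $\kappa=\ip{\hat\delta}{\check\delta}/\Delta$ and $\kappa'=\ip{\hat\delta}{\delta}/\Delta$. If $\kappa\neq0$, then
\begin{equation}\label{Yrep}
Y_u=\ip{\hat b}{\mu}+(\kappa'\ind\{u>t_0\}+e_u)/\kappa .
\end{equation}
Let $\cA=\{|\kappa-1|+|\kappa'-1|\le1/20\}$, which belongs to $\cG$. For $0\le i\le m$, let $\cA_i$ be the event that $|\bar e(D^\pm(t))|\le1/20$ for all $t$ with $|t-s_i|\le w/4$.

\begin{lemma}\label{l-noise}
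Let Assumptions \ref{a-stat}--\ref{a-mom} hold and $0<y\le1$. Let $I\subset B_{-1}\cup B\cup B_1$ be an interval of fixed length at most $L$, whose position relative to $a$ depends only on $J_0,\dots,J_m$. Then
\begin{equation}\label{ebound}
P\{|\bar e(I)|>y\}\le\frac c{y^2}\Bigl(\frac v{|I|}\Bigr)^\nu,\qquad P\{|\kappa-1|+|\kappa'-1|>y\}\le\frac c{y^2}\Bigl(\frac vL\Bigr)^\nu .
\end{equation}
Moreover $P(\cA^c)+P(\cA_i^c)\le c(v/w)^\nu$, and for $x>0$
\begin{equation}\label{Gbound}
E\Bigl[\frac{|\{s\in B:G_s^\circ>x\}|}{L};\,\cA\Bigr]=P(\{G^\circ_{t_0}>x\}\cap\cA)\le c\Bigl(\frac vx\Bigr)^\nu .
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{l-unif} we may treat all positions as fixed. We have
\begin{gather*}
\Delta\bar e(I)=\ip{\delta+\bar\eps(B_3)-\bar\eps(B_{-3})}{\bar\eps(I)},\\
\Delta(\kappa'-1)=\ip{\delta}{\bar\eps(B_3)-\bar\eps(B_{-3})},\qquad\kappa-\kappa'=\bar e(B_1)-\bar e(B_{-1}).
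\end{gather*}
Each term is covered by Assumption \ref{a-mom}, so Markov's inequality gives \eqref{ebound}. The event $\cA_i$ involves at most four cells, which gives the next claim.

The equality in \eqref{Gbound} follows from Lemma \ref{l-unif}. On $\cA$, a clean residual average $(\bar e(I)-\bar e(D^\pm(t_0)))/\kappa$ can exceed $1/3$ in absolute value only if one of the two averages exceeds $1/7$ in absolute value. A date has at most eight neighbors of each length $d$. So the probability in \eqref{Gbound} is at most $\sum c(v/d)^\nu$, the sum being over dyadic lengths $d>x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-rate}]
Outside an event of probability at most $\beta+2w/L+c(v/w)^\nu$, the following hold: $|\hat t-t_0|\le w/8$, the interval $[t_0-w,t_0+w]$ lies in $B$, and $\cA\cap\cA_0$ occurs. Then every $t\in\cC$ is within $w/4$ of $t_0$. For such $t$ the cell $D^-(t)$ precedes the change and $D^+(t)$ follows it. By \eqref{Yrep}, condition \eqref{gap} holds for any two such dates.

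If $\diam\cC>x$, Lemma \ref{l-diam} yields $t\in\cC$ with $G_t>x/4$. By \eqref{pval} and \eqref{clean},
\[
\alpha<p(t)\le\frac{12w}L+\frac{|\{s\in B:G_s^\circ>x/4\}|}L .
\]
The last term then exceeds $\alpha/2$. Now \eqref{diam} follows from \eqref{Gbound} and Markov's inequality.

To prove \eqref{beta}, take an interval in \eqref{pilot} that lies on one side of $t_0$. Its inner product equals $-\Delta/2$ before the change and $\Delta/2$ after it, plus eleven terms of the types in Assumption \ref{a-mom} with $|I|\ge w/8$. So it has the wrong sign with probability at most $c(v/w)^\nu$. There are at most $8T/w$ such intervals. If all of them have the right sign, then $|\hat t-t_0|\le w/8$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-imp}]
Let $P_s$ refer to the normal model with the given $\mu$ and $\delta$. Let $\omega$ be the function on $\mathbb Z$ with period $2T$ that equals $-1/2$ on $(-T,0]$ and $1/2$ on $(0,T]$. Let $D$ be uniform on $\{1,\dots,2T\}$, independent of a sequence $z_u$ of independent standard normal vectors. The errors $\eps_u=z_u+\delta\omega(u-D)$ are stationary with mean zero. They are ergodic, since the product of a mixing and an ergodic system is ergodic.

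Fix $t\in\cW$. Use these errors in \eqref{model} with initial mean $\mu+\delta/2$ and a change $\delta'\ne0$ at $t$. As $\delta'\to0$, the law of the data converges in total variation to the law $P^*$ with $\delta'=0$. So $P^*\{t\notin\cC'\}\le\alpha$. Given $D=s\in\cW$, the law $P^*$ becomes $P_s$. Hence
\[
\sum_{s\in\cW}P_s\{t\notin\cC'\}\le2\alpha T .
\]
Summing over $t\in\cW$ and dividing by $|\cW|$ completes the proof.
\end{proof}

\section{Proofs of Theorems \ref{th-up} and \ref{th-low}}

We write $Q\varphi$ for the integral of $\varphi$ with respect to $Q$.

\begin{lemma}\label{l-ell}
Under Assumption \ref{a-lim}, $\ell$ is finite and continuous on $(0,1)$, and \eqref{bessel} holds in case (b). For each $\alpha'\in(0,1)$ there is a measurable function $\varphi$ of the path, with values in $[0,1]$, such that
\[
Q_0\varphi=1-\alpha',\qquad\int Q_\tau\varphi\,\lambda(d\tau)=\ell(\alpha').
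\]
\end{lemma}

\begin{proof}
We first show that $R<\infty$ almost surely under $Q_0$, which makes $\ell$ finite and continuous.

In case (a), let $\hat\tau$ be the smallest integer $y$ that minimizes $\Phi_1(y)+|y|/2$, where $\Phi_1$ is the first coordinate of the path. Since $g_1=1$, under $Q_\tau$ this function is $M_1(y)+|y-\tau|/2$ plus a constant. By the ergodic theorem $\hat\tau$ exists almost surely. By stationarity the law of $\hat\tau-\tau$ does not depend on $\tau$. Thus for every integer $k\geq0$
\[
Q_0(R\,\ind\{|\hat\tau|\le k\})\le\sum_\tau Q_\tau\{|\hat\tau|\le k\}=2k+1,
\]
and so $R$ is finite.

In case (b), put $\iota=g^\top\Omega^{-1}g$. By the Cameron--Martin formula, $\iota R$ is distributed as $\int\exp(W(y)-|y|/2)\,dy$ for a two-sided Wiener process $W$. By Dufresne (1990), $\int_0^\infty\exp(W(y)-y/2)\,dy$ is distributed as $2/E_1$, with $E_1$ standard exponential. So $\iota R$ is distributed as $2/E_1+2/E_2$, with an independent copy $E_2$. Conditioning on $E_1=u+z/2$ gives
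\[
Q_0\{\iota R\le4/z\}=e^{-z}\int_0^\infty e^{-u-z^2/(4u)}du=ze^{-z}\mathrm K_1(z).
\]
Since $(ze^{-z}\mathrm K_1(z))'=z\,(e^{-z}\mathrm K_0(z))'$, we obtain
\[
\iota\ell(\alpha)=-\int_{z_\alpha}^\infty\frac4z\,(ze^{-z}\mathrm K_1(z))'\,dz=4e^{-z_\alpha}\mathrm K_0(z_\alpha).
\]

In either case a single $Q_0$-null set carries the singular parts of all $Q_\tau$. Let $\varphi$ vanish on it. Elsewhere let $\varphi$ be $1$ if $R<F^{-1}(1-\alpha')$ and $0$ if $R>F^{-1}(1-\alpha')$. In case of equality let it be a constant chosen so that $Q_0\varphi=1-\alpha'$. Then $\int Q_\tau\varphi\,\lambda(d\tau)=Q_0(\varphi R)=\ell(\alpha')$.
\end{proof}

In Lemmas \ref{l-oracle}--\ref{l-size} the conditions of Theorem \ref{th-up} are in force. They give $(r/w)^\nu=o((\log T)^{-3})$, and hence, using \eqref{beta},
\begin{equation}\label{orders}
\beta+\frac{mw}L+m\Bigl(\frac rw\Bigr)^\nu+\frac1{\rho^2}\Bigl(\frac rL\Bigr)^\nu+\frac{w}{\rho L}\to0 .
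\end{equation}
By Lemma \ref{l-noise} and Assumption \ref{a-lim}(i), it follows that $\hat g\to g$ in probability and
\begin{equation}\label{good}
P\bigl(\cA\cap\cA_0\cap\dots\cap\cA_m\cap\{\|\hat H\delta-\hat g\|\le\rho\}\bigr)\to1 .
\end{equation}
On $\cA$ the first coordinate of $\hat g$ is one. So on $\cA\cap\cA_i$, for large $T$, condition \eqref{gap} holds for all dates within $w/4$ of $s_i$ when any $g'$ with $\|g'-\hat g\|\le\rho$ is planted at $s_i$ in the clean sequence $\hat H\eps_u$.

Let $\rej(\pi)$ be the proportion of $s\in B$ that $\pi$ rejects on the clean sequence. We fix $f=f_j$ and an integer $K\ge1$, and compare $\hat\pi$ with $\pi^*=(j,r,Kr)$. This is a rule for all large $T$. The constants $c$ below do not depend on $f$ or $K$.

\begin{lemma}\label{l-oracle}
For every $x>0$,
\[
E\min\{|\cC|/r,x\}\le E\min\{n^\circ_{\pi^*}(t_0)/r,5K\}+xP\{\rej(\pi^*)>\alpha-3\rho\}+o(1).
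\]
\end{lemma}

\begin{proof}
Let $F_\pi(y)$ be the proportion of $s\in B$ with $n_\pi^\circ(s)>y$. Given $\cG$, the placebo dates are independent and uniform on $B$. There are at most $T^3(T+2)$ proportions $\rej(\pi)$ and $F_\pi(y)$, $y=0,\dots,T$. By Hoeffding's inequality, all of them are within $\rho$ of the corresponding proportions among $s_1,\dots,s_m$, except with probability at most $2T^3(T+2)e^{-2m\rho^2}\to0$.

Let $\mathcal E$ be the event that these approximations hold, that $\cA\cap\cA_1\cap\dots\cap\cA_m$ occurs, and that $\rej(\pi^*)\le\alpha-3\rho$. On $\mathcal E$ the rule $\pi^*$ is admissible for the clean data, so the clean choice $\hat\pi^\circ$ exists, and $\rej(\hat\pi^\circ)\le\alpha-\rho$. Both $\mathcal E$ and $\hat\pi^\circ$ are determined by $\cG$ and $J_1,\dots,J_m$.

With probability tending to one, $|\hat t-t_0|\le w/8$, $\|\hat H\delta-\hat g\|\le\rho$, and $t_0$ is farther than $5w$ from the ends of $B$ and from $s_1,\dots,s_m$. Suppose that this holds and that $\mathcal E$ occurs. Then $\hat\pi=\hat\pi^\circ$. If $|t-t_0|\le w/4$ and $Z_t=1$, then \eqref{clean} and \eqref{orders} give
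\[
p(t)\le\alpha-\rho+12w/L\le\alpha .
\]
So $\hat\pi$ accepts every element of $\cC$. Up to a constant, the observed sequence $V$ is the clean sequence with $\hat H\delta$ planted at $t_0$. Hence $|\cC|\le n^\circ_{\hat\pi^\circ}(t_0)$.

By Lemma \ref{l-unif}, on $\mathcal E$ we have
\begin{align*}
E\bigl[\min\{n^\circ_{\hat\pi^\circ}(t_0),xr\}\mid\cG,J_1,\dots,J_m\bigr]&=\int_0^{xr}F_{\hat\pi^\circ}(y)\,dy\\
&\le\frac1m\sum_{i=1}^mn^\circ_{\hat\pi^\circ}(s_i)+xr\rho\\
&\le\frac1m\sum_{i=1}^mn^\circ_{\pi^*}(s_i)+xr\rho .
\end{align*}
On $\mathcal E$, Lemma \ref{l-diam} also gives $n^\circ_{\pi^*}(s_i)\le4Kr+1\le5Kr$. Each $n^\circ_{\pi^*}(s_i)$ has the law of $n^\circ_{\pi^*}(t_0)$. We take expectations, bound the truncated size by $x$ on the excluded events, and use \eqref{good}.
\end{proof}

Let $h$ be an integer with $h=O(r)$, and plant $g'$ at $t_0$ in the clean sequence. For fixed $y$ and large $T$, the definition of the residuals gives
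\begin{equation}\label{path}
\Phi_{t_0+h,r}(y)=M_T(h/r+y)-M_T(h/r)+g'\psi_{-h/r}(y)-y\hat H\bar\eps(D^\pm(t_0+h)),
\end{equation}
where the sign in $D^\pm$ is that of $y$. The last term does not involve $g'$. It is $o_P(1)$ by \eqref{ebound} and Assumption \ref{a-lim}(i).

\begin{lemma}\label{l-level}
If $\xi>0$ and $Q_0f\ge1-\alpha+2\xi$, then
\[
\limsup_{T\to\infty}P\{\rej(\pi^*)>\alpha-3\rho\}\le c/(\xi K^\nu).
\]
\end{lemma}

\begin{proof}
By \eqref{Gbound}, the proportion of $s\in B$ with $G^\circ_s>Kr$ exceeds $\xi$ with probability at most $c/(\xi K^\nu)+o(1)$. The proportion with $U_s>f(\Phi^\circ_{s,r})$ is $1-\bar f+O_P(L^{-1/2})$, where $\bar f=L^{-1}\sum_{s\in B}f(\Phi^\circ_{s,r})$. It is therefore enough to show that $\bar f\to Q_0f$ in mean.

Fix $n$. Translating $B$ by $kr$ with $0\le k<n$ changes $\bar f$ by at most $nr/L$. Averaging over $k$ and using Lemma \ref{l-unif}, we get
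\[
E|\bar f-Q_0f|\le\frac{nr}L+E\Bigl|\frac1n\sum_{k=0}^{n-1}f(\Phi^\circ_{t_0+kr,r})-Q_0f\Bigr| .
\]
By \eqref{path} with $g'=0$ and Assumption \ref{a-lim}(ii), the right side converges to
\[
E\Bigl|\frac1n\sum_{k=0}^{n-1}f\bigl(M(k+\cdot)-M(k)\bigr)-Q_0f\Bigr| .
\]
This tends to zero as $n\to\infty$ by the ergodic theorem.
\end{proof}

\begin{lemma}\label{l-size}
For every integer $A>4K$,
\[
\limsup_{T\to\infty}E\min\{n^\circ_{\pi^*}(t_0)/r,5K\}\le\int_{|\tau|\le A}Q_\tau f\,\lambda(d\tau)+cKA^{-\nu}.
\]
\end{lemma}

\begin{proof}
Planting at $t_0$ does not alter the residuals at $t_0$. Suppose that $\cA\cap\cA_0$ occurs and that, for some planted $g'$, the rule $\pi^*$ accepts a date $t$ with $Ar<|t-t_0|\le w/4$. Lemma \ref{l-diam}, applied to $t$ and $t_0$, gives $G^\circ_{t_0}>Ar/4$. By \eqref{Gbound} this has probability at most $cA^{-\nu}$.

The $U$'s are independent of the paths. So the expectation in the lemma is at most
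\begin{equation}\label{riem}
\frac1r\sum_{|h|\le Ar}E\max_{\|g'-\hat g\|\le\rho}f(\Phi_{t_0+h,r})+cKA^{-\nu}+o(1),
\end{equation}
with $\Phi_{t_0+h,r}$ as in \eqref{path}.

The process $M_T(h/r+\cdot)-M_T(h/r)$ is obtained from $M_T$ by replacing $J_0$ with $J_0+h$, while the $\cG$-measurable quantities stay fixed. By Lemma \ref{l-unif}, their laws differ by at most $|h|/L$ in total variation. The function $f$ is a bounded continuous function of finitely many coordinates, $\hat g\to g$ in probability, and $\rho\to0$. Hence the expectation in \eqref{riem} converges to $Q_{-\tau}f$ whenever $h/r\to\tau$. Bounded convergence completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-up}]
The statement on coverage follows from Theorem \ref{th-cov} and \eqref{orders}.

Fix $0<\xi<\alpha/3$, $K$ and $A>4K$. Take $\varphi$ from Lemma \ref{l-ell} with $\alpha'=\alpha-3\xi$. Under a finite measure on the space of continuous paths, $\varphi$ can be approximated in mean by continuous functions of the path at finitely many rational points. These can be approximated uniformly on compact sets by rational polynomials, and truncation to $[0,1]$ does not increase the error. So some $f=f_j$ is within $\xi$ of $\varphi$ in mean under the measure $Q_0+\int_{|\tau|\le A}Q_\tau\,\lambda(d\tau)$. Lemmas \ref{l-oracle}--\ref{l-size} now give
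\[
\limsup_{T\to\infty}E\min\{|\cC|/r,x\}\le\ell(\alpha-3\xi)+\xi+\frac{cK}{A^\nu}+\frac{cx}{\xi K^\nu}.
\]
We let $A\to\infty$, then $K\to\infty$, and then $\xi\to0$. The theorem follows from Lemma \ref{l-ell}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th-low}]
In case (a), we have
\[
\min\{1,\ip{z}{z'}^2/\Delta^2\}\le c\min\{1,\|z\|^2\}+c\min\{1,\|z'\|^2\}
\]
for all vectors $z,z'$, so Assumption \ref{a-mom} holds with a constant $v$. Also $\hat b\to\delta/\Delta$ in probability. Hence Assumption \ref{a-lim} holds with $\zeta_t=(\ip\delta{\eps_t}/\Delta,\eps_t)$ and $g=(1,\delta)$.

In case (b), Assumption \ref{a-mom} holds with $\nu=1$ and $v=1/\Delta+N/(L\Delta^2)=O(r)$. Given $a$ and $\hat\delta$, the $e_u$ near $t_0$ are independent and normal with variance $\|\hat\delta\|^2/\Delta^2$. This equals $(1+o_P(1))r$, because $E\|\hat\delta-\delta\|^2=2N/L=o(\Delta)$. Since $\kappa\to1$ in probability, Assumption \ref{a-lim} holds with $g=\Omega=1$.

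We turn to \eqref{lower}. Fix $x$, and let $S_T$ be the average in \eqref{lower}. Let $\mathcal P_h$ be the law of the sequence $\eps_u+\delta(\ind\{u>h\}-\ind\{u>0\})$, $u\in\mathbb Z$. For a sequence $z$ and a date $t$, let $\cC'(z,t)$ be the set computed from the data $\mu+\delta\ind\{u>t\}+z_{u-t}$, $1\le u\le T$. If $z$ has law $\mathcal P_h$, these data have law $P_{t+h}$ by stationarity. Put
\[
\varphi(z)=\frac1{|\cW|}\sum_{t\in\cW}P\{t\in\cC'(z,t),\ |\cC'(z,t)|\le xr\},
\]
where the probability refers to the randomization in $\cC'$. Markov's inequality gives
\[
\mathcal P_0\varphi\ge1-\alpha-S_T/x-o(1).
\]
Let $A$ be a positive integer. Collecting terms according to $t'=t+h$, we obtain
\[
\frac1r\sum_{|h|\le Ar}\mathcal P_h\varphi\le\frac1{|\cW|}\sum_{t'}E_{t'}\min\{|\cC'|/r,x\}\le S_T+\frac{2Arx}{|\cW|},
\]
where $t'$ runs through the dates within $Ar$ of $\cW$.

Let $R_{A,T}$ be $1/r$ times the sum, over $|h|\le Ar$, of the densities of the absolutely continuous parts of $\mathcal P_h$ with respect to $\mathcal P_0$. The left side of the last display is at least $\mathcal P_0(\varphi R_{A,T})$. For $y>0$ we have $\varphi R_{A,T}\ge y\varphi-(y-R_{A,T})_+$. Therefore
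\[
(1+y/x)S_T\ge y(1-\alpha)-\mathcal P_0(y-R_{A,T})_+-o(1).
\]

In both cases $R_{A,T}$ converges in distribution to $\int_{|\tau|\le A}\Lambda_\tau\,\lambda(d\tau)$. In case (a) the two laws are equal, because $Q_h$ is the image of $\mathcal P_h$ under an injective map that does not depend on $h$. In case (b) the densities are distributed as $\exp(W(\Delta h)-\Delta|h|/2)$ and $r\Delta\to1$, so $R_{A,T}$ is a Riemann sum. We let $T\to\infty$, then $A\to\infty$, and take $y=F^{-1}(1-\alpha)$. This yields
\[
(1+y/x)\liminf_{T\to\infty}S_T\ge y(1-\alpha)-Q_0(y-R)_+=\ell(\alpha).
\]
Letting $x\to\infty$ proves \eqref{lower}.
\end{proof}

\section{Proof of Theorem \ref{th-gen}}

Lemma \ref{l-unif} holds with $(X^{(0)}_t,X^{(1)}_t)$ in place of $\eps_t$, and $\hat y$ is $\cG$-measurable. Let $G_s^\circ$ and $\theta_s$ be the versions of $G^-_s$ and $\theta^-_s$ computed from $\hat y(X_u^{(0)})$ throughout $B$. They are $\cG$-measurable as functions of $s-a$, and they agree with the observed values for $s\le t_0$. Put $\chi_s=\ind\{G^\circ_s>2^{\theta_s}\}$.

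The sequence $\theta_s$ can increase only when $2^{\theta_s}<w/4$, and then by less than $1/w$. So $\theta_s\le\log_2w$. Summing the recursion gives
\[
\sum_{s\in B}\chi_s\le\alpha L/4+w\log_2w\le\alpha L/2 .
\]
Since $J_0$ is uniform and independent of $\cG$, we get $P\{G^-_{t_0}>2^{\theta^-_{t_0}}\}\le\alpha/2$. The same argument applies on the right side with $X^{(1)}$. This proves the bound on the coverage.

Next let $l=1+\log_2x$ and $\phi_s=(\theta_s-l+1/2)_+$. The steps of $\theta_s$ are at most $1/8$ in size. Hence $w(\phi_{s+1}-\phi_s)$ equals $\chi_s-\alpha/4$ if $\theta_s>l$, is at most $\chi_s$ if $l-1<\theta_s\le l$, and vanishes if $\theta_s\le l-1$. Summing over $B$ and using $\phi_{a+1}=0\le\phi_{a+L+1}$, we obtain
\[
\frac\alpha4|\{s\in B:\theta_s>l\}|\le|\{s\in B:\chi_s=1,\ \theta_s>l-1\}|\le|\{s\in B:G^\circ_s>x\}| .
\]
Therefore $P\{\theta^-_{t_0}>l\}\le(4/\alpha)P\{G^-_{t_0}>x\}$, and likewise on the right side.

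Finally, suppose that $|\hat t-t_0|\le w/8$, that $[t_0-w/4,t_0+w/4]\subset B$, and that $\theta^\pm_{t_0}\le l$. The second condition fails with probability at most $w/L$. Every $t\in\cC^*$ then has $\theta_t^\pm\le l+1/4$, and so $G_t^\pm\le2^{5/4}x$. For $t<t'$ in $\cC^*$, take the interval $I$ of Lemma \ref{l-diam}. Whatever the sign of $\bar Y(I)$, we have $\max(G_t^+,G_{t'}^-)\ge|I|$. Thus $t'-t\le4|I|\le2^{13/4}x\le10x$. \qed

\end{document}
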